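\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\es}{\varnothing}
\newcommand{\nne}{\mathcal N_e}
\newcommand{\tps}{\mathcal T^*}
\newcommand{\gD}{g\Delta}
\newcommand{\tW}{\widetilde W}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\begin{document}

\begin{frontmatter}
\title{Feeble continuity of division in right semitopological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reznichenko proved that a semiregular $\gD$-Baire right semitopological group is a topological group if its multiplication is feebly continuous at the identity and the left shifts by a dense set of elements are feeble homeomorphisms. We give a short proof, which works with the division map $(x,y)\mapsto xy^{-1}$. The other parts of his theorem, and the companion theorems on $\gD_h$-Baire and $\gD_s$-Baire groups, are also proved from the definitions.
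\end{abstract}
\end{frontmatter}

\section{Introduction}

Theorems of Montgomery \cite{Montgomery} and Ellis \cite{Ellis} show that completeness or compactness can turn partial continuity of group operations into full continuity; the subject is surveyed in \cite{Tkachenko}. We are concerned with \emph{right semitopological} groups, in which only the right shifts are required to be continuous. A compact Hausdorff group of this kind is called a \emph{CHART group} if the left shifts by a dense set of elements are continuous too. The following results are the closest to our topic.
\begin{itemize}
\item In a compact right semitopological group, continuity of multiplication at the identity implies continuity of inversion there (Ruppert \cite{Ruppert}).
\item A CHART group is topological if it is metrizable (Namioka \cite{Namioka}) or has feebly continuous multiplication (Moors \cite{Moors2016}).
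\item A regular $\Delta$-Baire semitopological group is topological if its multiplication is continuous (Reznichenko \cite{RezInv}), or just feebly continuous (Moors \cite{Moors2017}), or if the group is a Baire $\tW$-space (Dole\v zal and Moors \cite{DM}).
\end{itemize}

Reznichenko \cite{Rez} found a common setting for such results. His main theorem, \cite[Theorem 15]{Rez}, is Theorem \ref{t:main} below, and its central part (2) is the statement in our abstract. The proof of that part in \cite{Rez} is a chain of improvements. Multiplication is shown to be quasi-continuous in the first variable. An induction puts sets $V^nx$ inside a given open set. This yields feeble continuity of inversion. The induction lemma is then combined with inversion to compare two closure operators. Finally, the dense set of left shifts is used again to pass from the identity to the whole group (see \cite[Proposition 1, Lemmas 5 and 6, Theorems 2, 6 and 10]{Rez}).

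Our proof has two steps, which occupy Section \ref{s:div}.
\begin{itemize}
\item A semiregular $\gD$-Baire group is topological as soon as its \emph{division} is feebly continuous (Proposition \ref{p:crit}). This criterion assumes nothing about multiplication or left shifts.
\item The hypotheses of the theorem make division feebly continuous (Proposition \ref{p:div}).
\end{itemize}
The second step begins as in \cite[Proposition 1 and Lemma 6]{Rez}, by placing a set $WW^{-1}g$ in a given regular open set. The shortcut is to read this set as the quotient $W(g^{-1}W)^{-1}$, which finishes the step at once. Quasi-continuity of multiplication, the induction and the auxiliary closure operators are not needed. The hypotheses on multiplication and on left shifts enter in this step only.

In Section \ref{s:main} we prove all parts of the main theorem, and also Theorems 14, 16 and 17 of \cite{Rez}. Theorems \ref{t:main}\,(3) and \ref{t:h}\,(2) come out under weaker assumptions than the original proofs use. Beyond elementary topology we rely only on the Banach--Mazur characterization of Baire spaces, and only for Theorem \ref{t:main}\,(3). The purely topological question of which spaces satisfy the hypotheses is treated in \cite{RezDiag} and is not taken up here, except for compact groups.

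Two assumptions used in the proof of \cite[Theorem 15]{Rez} are missing from its printed statement: semiregularity in part (1) and the Baire property in part (3). We include them. Examples \ref{e:semireg} and \ref{e:baire} show that these parts are false otherwise. Both assumptions hold in the applications made in \cite{Rez}. Our numbering and comparisons refer to the preprint \cite{Rez}; we have not seen the revised version of part of it that is mentioned in \cite{RezDiag}.

\section{Definitions and notation}\label{s:def}

Throughout, $G$ is a right semitopological group with identity $e$. No separation axiom is assumed unless stated. We write $\tps$ for the family of nonempty open subsets of $G$, $\nne$ for the family of open neighborhoods of $e$, and
\[
\la_g(x)=gx,\qquad \rho_g(x)=xg .
\]
Every $\rho_g$ is a homeomorphism. Hence $AM$ is open whenever $A$ is open, and $AA^{-1}\in\nne$ for $A\in\tps$.

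A set $U$ is \emph{regular open} if $U=\Int\cl U$. In that case every open subset of $\cl U$ lies in $U$. A space is \emph{semiregular} if its regular open sets form a base.

The group $G$ is \emph{$R$-topological} if multiplication is continuous at $(e,e)$ and inversion is continuous at $e$. This is equivalent to the condition
\begin{equation}\tag{$R$}\label{R}
\text{for every $U\in\nne$ there is $W\in\nne$ with $WW^{-1}\subset U$.}
\end{equation}
Indeed, \eqref{R} gives $W^{-1}\subset U$, and then $WV\subset U$ for any $V\in\nne$ with $V^{-1}\subset W$; the converse is clear. If \eqref{R} holds and all left shifts are continuous, then $G$ is a topological group, since $(xW)(yW)^{-1}\subset xUy^{-1}$. A left shift $\la_g$ is continuous provided that
\begin{equation}\tag{$L_g$}\label{L}
\text{for every $U\in\nne$ there is $V\in\nne$ with $gVg^{-1}\subset U$,}
\end{equation}
because then $\la_g(Vx)\subset Ugx$ for all $x$.

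As in \cite{CDP,Rez}, a map $f$ is \emph{feebly continuous at $x$} if $\Int f^{-1}(O)\ne\es$ for each neighborhood $O$ of $f(x)$. It is \emph{quasi-continuous at $x$} if $x\in\cl{\Int f^{-1}(O)}$ for each such $O$. When no point is named, the property is required everywhere. Thus division is feebly continuous exactly when every $O\in\tps$ contains a set $AB^{-1}$ with $A,B\in\tps$. A composition of feebly continuous bijections is feebly continuous.

Let $\Lambda(G)\subset\Lambda_q(G)\subset\Lambda_f(G)$ be the sets of those $g$ for which $\la_g$ is continuous, quasi-continuous and feebly continuous, respectively. A star means that the condition is imposed on both $g$ and $g^{-1}$. In particular, $\Lambda_f^*(G)$ is the subgroup of all $g$ such that
\[
\Int gA\ne\es\quad\text{and}\quad \Int g^{-1}A\ne\es\qquad\text{for all }A\in\tps .
\]

For $U\in\nne$ put $P_U=\{(x,y): yx^{-1}\in U\}$. Following \cite[Section 9]{Rez}, we call $G$ \emph{$\gD$-Baire}, \emph{$\gD_h$-Baire} or \emph{$\gD_s$-Baire} if for every $U\in\nne$ some $W\in\tps$ satisfies the corresponding condition:
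\begin{itemize}
\item[$(\Delta)$] $W\times W\subset\cl{P_U}$;
\item[$(\Delta_h)$] $W\subset\cl{\{x:(x,y)\in P_U\}}$ for all $y\in W$, that is, $WW^{-1}\subset\cl{U^{-1}}$;
\item[$(\Delta_s)$] $M\times W\subset P_U$, that is, $WM^{-1}\subset U$, for some dense subset $M$ of $W$.
\end{itemize}
Evidently $(\Delta_s)\Rightarrow(\Delta_h)\Rightarrow(\Delta)$. Since $P_U$ is invariant under the maps $\rho_g\times\rho_g$, we can and do take $W\in\nne$.

\section{Groups with feebly continuous division}\label{s:div}

We first write condition $(\Delta)$ in terms of division.

\begin{lemma}\label{l:delta}
Let $U,W\in\nne$ satisfy $(\Delta)$.
\begin{itemize}
\item[{\rm (1)}] If $A,B\in\tps$ and $AB^{-1}$ meets $WW^{-1}$, then $AB^{-1}$ meets $U$.
\item[{\rm (2)}] $WW^{-1}\subset\cl{UV}$ for every $V\in\nne$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $ab^{-1}=yx^{-1}$ with $a\in A$, $b\in B$ and $x,y\in W$. For $t=b^{-1}x$ the set $Bt\times At$ is a neighborhood of $(x,y)$, so it meets $P_U$. Hence $(At)(Bt)^{-1}=AB^{-1}$ meets $U$.

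(2) If an open set $A$ meets $WW^{-1}$, then so does $AV^{-1}\supset A$. By (1), $AV^{-1}$ meets $U$, that is, $A$ meets $UV$.
\end{proof}

The next lemma is implicit in the proof of \cite[Proposition 1]{Rez}.

\begin{lemma}\label{l:top}
If $G$ satisfies \eqref{R} and inversion is feebly continuous, then $G$ is a topological group.
\end{lemma}
\begin{proof}
Every $\la_g$ is feebly continuous, because $gx=(x^{-1}g^{-1})^{-1}$. Given $U\in\nne$, take $W$ from \eqref{R} and $E\in\tps$ with $gE\subset W$. Then $g(EE^{-1})g^{-1}\subset WW^{-1}\subset U$. So \eqref{L} holds for all $g$.
\end{proof}

\begin{proposition}\label{p:crit}
Let $G$ be semiregular and $\gD$-Baire. If division is feebly continuous, then $G$ is a topological group.
\end{proposition}
\begin{proof}
Let $U\in\nne$ be regular open and take $W$ from $(\Delta)$. By Lemma \ref{l:delta}\,(1), the open set $WW^{-1}\setminus\cl U$ contains no set $AB^{-1}$ with $A,B\in\tps$. So it is empty, and $WW^{-1}\subset U$. This proves \eqref{R}.

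Inversion is feebly continuous, since $AB^{-1}\subset O$ implies $(Ba^{-1})^{-1}\subset O$ for $a\in A$. Apply Lemma \ref{l:top}.
\end{proof}

\begin{proposition}\label{p:div}
Let $G$ be semiregular and $\gD$-Baire. If $\Lambda_f^*(G)$ is dense and multiplication is feebly continuous at $(e,e)$, then division is feebly continuous.
\end{proposition}
\begin{proof}
Let $O\in\tps$ be regular open. A right shift of $O$ belongs to $\nne$, so $AB\subset O$ for some $A,B\in\tps$. Pick $a\in A\cap\Lambda_f^*(G)$. The set $C=\Int aB$ is nonempty; pick $g\in C\cap\Lambda_f^*(G)$. Then $U=Aa^{-1}$ and $V=Cg^{-1}$ belong to $\nne$, and $UVg\subset AB\subset O$. Take $W$ from $(\Delta)$ for $U$. By Lemma \ref{l:delta}\,(2),
\[
W(g^{-1}W)^{-1}=WW^{-1}g\subset\cl{UV}\,g\subset\cl O .
\]
The set on the left is open, so it lies in $O$. Thus $WD^{-1}\subset O$, where $D=\Int g^{-1}W\ne\es$.
\end{proof}

\section{Groups with quasi-continuous left shifts}\label{s:game}

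Let $y_*$ be a point of a space $Y$. Consider the game in which, at move $n\in\omega$, one player names a nonempty open subset of $Y$ and the opponent picks a point $y_n$ in it. The point $y_*$ is a \emph{$\tW$-point} if the first player has a strategy which guarantees $y_*\in\cl{\{y_n:n\in\omega\}}$. In a \emph{$\tW$-space} all points are $\tW$-points \cite{DM}. A point with a countable local $\pi$-base is a $\tW$-point: the player names the members of the $\pi$-base in turn.

In the Banach--Mazur game on a space $X$, players $\beta$ and $\alpha$ alternately choose nonempty open sets $B_0\supset C_0\supset B_1\supset C_1\supset\cdots$, the sets $B_n$ being the moves of $\beta$. We use the following classical fact \cite{Oxtoby}: if $X$ is a Baire space, then every strategy of $\beta$ admits a play with $\bigcap_nB_n\ne\es$.

The idea of playing these two games together comes from \cite{DM} and \cite[Section 8]{Rez}. Since feeble continuity is all we need, one regular open set can replace the nested neighborhoods used in \cite{Rez}.

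\begin{proposition}\label{p:game}
Let $G$ be a semiregular Baire space. Suppose that a subspace $Y\subset\Lambda_q(G)$ is dense in $G$ and has a $\tW$-point $y_*$. Then multiplication is feebly continuous at $(e,e)$.
\end{proposition}
\begin{proof}
Otherwise some regular open $O\in\nne$ contains no product $AB$ with $A,B\in\tps$. We claim that
\begin{itemize}
\item[$(*)$] for all $A,B\in\tps$ there are $y\in A\cap Y$ and a nonempty open $B'\subset B$ with $yB'\cap O=\es$.
\end{itemize}
Indeed, $AB$ is open, so $yb\notin\cl O$ for some $y\in A$ and $b\in B$. As $\rho_b$ is continuous and $Y$ is dense, we can take $y\in A\cap Y$. Quasi-continuity of $\la_y$ at $b$ gives $B'$.

We define a strategy for $\beta$ on $G$. The first move is $B_0=\Int y_*^{-1}O$, which is nonempty since $y_*\in\Lambda_f(G)$. Suppose that $y_0,\dots,y_{n-1}$ have been chosen and $\alpha$ has played $C_n\subset B_n$. The winning strategy at $y_*$ responds to $y_0,\dots,y_{n-1}$ with a set $A_n\cap Y$, where $A_n\in\tps$. By $(*)$, player $\beta$ can choose $y_n\in A_n\cap Y$ and play $B_{n+1}\subset C_n$ with $y_nB_{n+1}\cap O=\es$.

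In some play there is a point $x\in\bigcap_nB_n$. The open set $Ox^{-1}$ contains $y_*$ and none of the $y_n$. This contradicts $y_*\in\cl{\{y_n:n\in\omega\}}$.
\end{proof}

\section{Main results}\label{s:main}

\begin{theorem}[{cf.\ \cite[Theorem 15]{Rez}}]\label{t:main}
Let $G$ be a semiregular $\gD$-Baire right semitopological group.
\begin{itemize}
\item[{\rm (1)}] If multiplication is continuous at $(e,e)$, then $G$ is $R$-topological.
\item[{\rm (2)}] If $\Lambda_f^*(G)$ is dense and multiplication is feebly continuous at $(e,e)$, then $G$ is a topological group.
\item[{\rm (3)}] If $G$ is a Baire space and $\Lambda_q^*(G)$ contains a $\tW$-space dense in $G$, then $G$ is a topological group.
\end{itemize}
\end{theorem}
\begin{proof}
(1) We argue as in \cite{RezInv,Rez}. For a regular open $U\in\nne$ take $V\in\nne$ with $VV\subset U$. Lemma \ref{l:delta}\,(2) gives $W\in\nne$ with $WW^{-1}\subset\cl{VV}\subset\cl U$. Hence $WW^{-1}\subset U$.

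(2) Combine Propositions \ref{p:div} and \ref{p:crit}.

(3) Since $\Lambda_q^*(G)\subset\Lambda_f^*(G)$, Proposition \ref{p:game} reduces this to (2).
\end{proof}

In \cite{Rez}, part (3) is stated for regular groups. For compact groups we recover \cite[Proposition 3.2]{Moors2016} and the continuity assertion of \cite[Corollary 2\,(3)]{Rez}; another approach to the latter is given in \cite{RezCHART}.

\begin{cor}
A CHART group $G$ with feebly continuous multiplication, or of countable $\pi$-character, is a topological group.
\end{cor}
\begin{proof}
The space $G$ is regular and Baire, and $\Lambda(G)=\Lambda^*(G)$ by compactness. If $G$ has countable $\pi$-character, then its dense subspace $\Lambda(G)$ is a $\tW$-space. By Theorem \ref{t:main} it remains to see that $G$ is $\gD$-Baire, which we do as in \cite{RezInv}.

If no $W$ satisfies $(\Delta)$ for some $U$, we can choose inductively $A_n,B_n\in\tps$ with $A_n\cup\cl{B_{n+1}}\subset B_n$ and $A_n\cap UB_{n+1}=\es$. Let $x$ be a cluster point of a sequence $a_n\in A_n$. Then $x$ lies in every $B_n$, so its neighborhood $Ux$ contains no $a_n$, a contradiction.
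\end{proof}

We turn to the companion theorems. The following observation is taken from the proof of \cite[Proposition 1]{Rez}.

\begin{lemma}\label{l:inv}
If $\Lambda_f(G)$ is dense and inversion is feebly continuous at $e$, then inversion is feebly continuous.
\end{lemma}
\begin{proof}
For $O\in\tps$ pick $g\in O\cap\Lambda_f(G)$. The set $(Og^{-1})^{-1}$ has nonempty interior, and hence so does $g^{-1}(Og^{-1})^{-1}=O^{-1}$.
\end{proof}

By Lemmas \ref{l:inv} and \ref{l:top}, an $R$-topological group with dense $\Lambda_f(G)$ is topological. This contains \cite[Theorem 14]{Rez}.

\begin{theorem}[{cf.\ \cite[Theorem 16]{Rez}}]\label{t:h}
Suppose that the right semitopological group $G$ is semiregular and $\gD_h$-Baire.
\begin{itemize}
\item[{\rm (1)}] If inversion is continuous at $e$, then $G$ is $R$-topological.
\item[{\rm (2)}] If $\Lambda_f(G)$ is dense and inversion is feebly continuous at $e$, then $G$ is a topological group.
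\end{itemize}
\end{theorem}
\begin{proof}
Let $U\in\nne$ be regular open.

(1) Take $V\in\nne$ with $V^{-1}\subset U$, and $W$ from $(\Delta_h)$ for $V$. Then $WW^{-1}\subset\cl{V^{-1}}\subset\cl U$, so $WW^{-1}\subset U$.

(2) Take $W$ from $(\Delta_h)$ for $U$ and consider the open set $O=WW^{-1}\setminus\cl U$. Since $WW^{-1}$ is symmetric, $O^{-1}\subset\cl{U^{-1}}\setminus U^{-1}$, and so $\Int O^{-1}=\es$. By Lemma \ref{l:inv}, $O=\es$. Thus \eqref{R} holds and Lemma \ref{l:top} applies.
\end{proof}

In \cite{Rez}, part (2) requires density of the smaller set $\Lambda^*(G)$.

\begin{theorem}[{\cite[Theorem 17]{Rez}}]\label{t:s}
A $\gD_s$-Baire right semitopological group $G$ is a topological group in each of the following cases:
\begin{itemize}
\item[{\rm (1)}] all left shifts are feebly continuous;
\item[{\rm (2)}] $G$ is semiregular and $\Lambda_f^*(G)$ is dense.
\end{itemize}
\end{theorem}
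\begin{proof}
Put $H=\Lambda_f^*(G)$. Let $U\in\nne$ and take $W,M$ from $(\Delta_s)$.

For $g\in H$ choose $E\in\tps$ with $gE\subset W$. Since $gE$ has nonempty interior, $gx\in M$ for some $x\in E$. Then
\[
g(Ex^{-1})g^{-1}=(gE)(gx)^{-1}\subset WM^{-1}\subset U .
\]
So \eqref{L} holds. As $H$ is a group, $\la_g$ is a homeomorphism of $G$ for every $g\in H$.

Next we apply $(\Delta_s)$ a second time, as in \cite[Theorem 7]{Rez}. There are $V\in\nne$ and a dense subset $L$ of $V$ with $VL^{-1}\subset W$. Let $h\in W\cap H$ and $k\in V\cap H$. Continuity of the right shifts gives $hL\subset\cl{ML}$, and continuity of $\la_h$ then gives $hk\in\cl{ML}$. So the neighborhood $hkV$ of $hk$ meets $ML$, whence
\[
(hk)^{-1}\in VL^{-1}M^{-1}\subset WM^{-1}\subset U .
\]
Thus the map $\varphi(h,k)=(hk)^{-1}$ on $H\times H$ is continuous at $(e,e)$. So is division on $H$, since $hk^{-1}=\varphi(k,\varphi(h,e))$. All shifts of $H$ are continuous, and therefore $H$ is a topological group. In case (1), $H=G$ and we are done.

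In case (2), let $O\in\nne$ be regular open and choose $S\in\nne$ with $(S\cap H)^2\subset O$. We have $S\subset\cl{S\cap H}$. Continuity of the left shifts by elements of $H$ gives $(S\cap H)S\subset\cl O$, and continuity of the right shifts gives $SS\subset\cl O$. Hence $SS\subset O$. Multiplication is continuous at $(e,e)$, and Theorem \ref{t:main}\,(2) applies.
\end{proof}

\section{Examples and questions}

The two examples show that the assumptions added to the printed statement of \cite[Theorem 15]{Rez} cannot be omitted. We use additive notation.

\begin{example}\label{e:semireg}
Let $f\colon\R\to\R$ be a discontinuous additive function; its graph is dense in the plane. Give $G=\R$ the topology generated by the open intervals and the sets $\{f>c\}$, $c\in\R$. Then $G$ is Hausdorff, addition is continuous, and $f$ is unbounded above on every $A\in\tps$. In particular, $-A$ is never contained in $\{f>-1\}$, so inversion is discontinuous at $0$.

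For a basic neighborhood $U=(-\varepsilon,\varepsilon)\cap\{f>-\varepsilon\}$ put $W=(-\varepsilon/2,\varepsilon/2)$. Given nonempty open $A,B\subset W$, choose $b\in B$ and then $a\in A$ with $f(a)>f(b)$. Then $a-b\in U$. Hence $G$ is $\gD$-Baire, and Theorem \ref{t:main}\,(1) fails without semiregularity.
\end{example}

\begin{example}\label{e:baire}
We topologize $\Z$ as an orbit in a product, in the spirit of Korovin \cite{Korovin}. Choose $\xi\colon\Z\to\{0,1\}$ such that for every $k\in\omega$ and all $u,v\colon\{-k,\dots,k\}\to\{0,1\}$ there is $n$ with
\[
\xi(n+i)=u(i)\quad\text{and}\quad\xi(-n+i)=v(i)\qquad(|i|\le k).
\]
These countably many requirements can be met one after another on disjoint intervals. The sequence $\xi$ is not periodic, so $n\mapsto(\xi(n+i))_{i\in\Z}$ is an injection of $\Z$ into $\{0,1\}^{\Z}$. Let $G$ be $\Z$ with the induced topology. It is metrizable, hence a regular $\tW$-space. Its translations are restrictions of powers of the shift of $\{0,1\}^{\Z}$, so $\Lambda^*(G)=G$.

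By the choice of $\xi$, we have $A\cap(-B)\ne\es$ for all $A,B\in\tps$. So $-U$ is dense for every neighborhood $U$ of $0$, and $G$ is $\gD_h$-Baire, with $W=G$. If inversion were continuous, any two nonempty open sets would meet, which is absurd. Thus Theorem \ref{t:main}\,(3) fails without the Baire property.
\end{example}

The proof of Proposition \ref{p:div} uses only that $\Lambda_f(G)$ and $\Lambda_f(G)^{-1}$ are both dense. In Theorem \ref{t:h}\,(2), density of the first set is enough.

\begin{problem}
Does Theorem \ref{t:main}\,(2) hold with $\Lambda_f(G)$ in place of $\Lambda_f^*(G)$?
\end{problem}

\end{document}
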